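\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\pkg}{\mathcal{H}}
\newcommand{\CE}{\textsc{Cluster Editing}}
\newcommand{\CEA}{\textsc{CEaMP}}
\newcommand{\Sel}{\mathsf{Sel}}
\newcommand{\Link}{\mathsf{Link}}

\begin{document}

\title{A short hardness proof for Cluster Editing\\ above modification-disjoint $P_3$-packings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a graph and let $\pkg$ be a family of induced $P_3$s in $G$, any two of which have at most one common vertex. At least $|\pkg|$ edge insertions and deletions are needed to turn $G$ into a disjoint union of cliques. Li, Pilipczuk, and Sorge (STACS 2021, TALG 2024) proved that deciding whether $|\pkg|$ edits suffice is NP-hard, even if no vertex lies in more than $23$ members of $\pkg$. We give a short, self-contained proof of their theorem, based on a gadget made of eight $P_3$s. The proof also lowers the constant from $23$ to $3$. Since the same authors gave a polynomial-time algorithm for the constant $2$, this is optimal unless $\mathrm{P}=\mathrm{NP}$.
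\end{abstract}

\section{Introduction}\label{sec:intro}

\CE, also known as \textsc{Correlation Clustering} on complete graphs~\cite{BBC04}, models the task of grouping objects from pairwise similarity data. The input is a graph $G=(V,E)$ and an integer $k$. The goal is to find a \emph{cluster-editing set} of size at most $k$, meaning a set $S\subseteq\binom{V}{2}$ for which every connected component of $(V,E\triangle S)$ is a clique. The problem is NP-hard~\cite{BBC04,SST04}, even on graphs of maximum degree six~\cite{KU12}, and it is solvable in $O(1.62^k+|V|+|E|)$ time~\cite{Boecker12}.

As $k$ is often large, one would prefer to pay exponential time only for the amount by which $k$ exceeds a lower bound. A natural bound comes from induced three-vertex paths, or $P_3$s: a cluster-editing set contains one of the three vertex pairs of each of them. A family $\pkg$ of induced $P_3$s is a \emph{modification-disjoint packing} if no vertex pair lies in two of its members. Such a packing certifies that at least $|\pkg|$ edits are necessary, which leads to the following problem.

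\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textsc{Cluster Editing above Modification-Disjoint $P_3$ Packing} (\CEA)\\[1mm]
\textbf{Input:} A graph $G$ with a modification-disjoint packing $\pkg$, and an integer $\ell\ge 0$.\\[1mm]
\textbf{Question:} Does $G$ have a cluster-editing set of size at most $|\pkg|+\ell$?
\end{minipage}}
\medskip

Van Bevern, Froese, and Komusiewicz~\cite{BFK18} proved fixed-parameter tractability in $\ell$ for vertex-disjoint packings and asked about the general case. Li, Pilipczuk, and Sorge~\cite{LPS24} showed that \CEA\ is NP-hard already for $\ell=0$ and at most $23$ packed $P_3$s per vertex. For at most two packed $P_3$s per vertex they gave an algorithm with running time $|V|^{2\ell+O(1)}$, and they asked where between these two constants tractability ends. More recently, Froese et al.~\cite{FKSSS26} obtained fixed-parameter tractability by adding the number of edge deletions to the parameter.

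\paragraph{Our results.}
We give a simpler proof of the hardness theorem of Li et al., in a stronger form.

\begin{theorem}\label{thm:main}
\CEA\ is NP-hard on instances $(G,\pkg,\ell)$ in which $\ell=0$, every vertex lies in at most three $P_3$s of $\pkg$, and $G$ has maximum degree at most four.
\end{theorem}

Thus their algorithm cannot be extended from two to three packed $P_3$s per vertex unless $\mathrm{P}=\mathrm{NP}$. Taking $k=|\pkg|$ also shows that \CE\ itself is NP-hard on graphs of maximum degree four.

The reduction in~\cite{LPS24}, which is the only earlier proof we know, first builds a skeleton of cliques that no solution can split. Most of the effort then goes into padding: all vertex pairs between cliques that may be merged must be covered by packed $P_3$s. This is done with arithmetic progressions over finite fields, along a five-level hierarchy of cliques with up to $46$ vertices. Our reduction works with single vertices and has no padding stage. One list of eight $P_3$s serves both for variables and for three-literal clauses, and a two-literal clause is a single $P_3$. The only result we use without proof is the NP-hardness of \textsc{3-SAT}~\cite{GJ79}.

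Several ideas come from earlier work. From the clause gadget of Li et al.\ we take the idea of creating a three-way choice by a path that has to be cut in one of three places. Letting variable and clause gadgets compete for literal occurrences follows the classical reduction to \textsc{3-Dimensional Matching}~\cite{GJ79}. A two-literal clause is also represented by a vertex of degree two in the work of Adriaens and Tatti~\cite{AT26}. The preprocessing of the formula is due to Tovey~\cite{Tovey84}.

\paragraph{Organization.}
Section~\ref{sec:prelims} restates the case $\ell=0$ in terms of vertex partitions, and Section~\ref{sec:intuition} explains the idea of the gadget. The reduction is described in Section~\ref{sec:construction} and verified in Section~\ref{sec:correctness}.

\section{Preliminaries}\label{sec:prelims}

Graphs are simple and undirected. We write $(x,y,z)$ for the $P_3$ with edges $xy$, $yz$ and non-edge $xz$. Its \emph{center} is $y$ and its \emph{ends} are $x$ and $z$. Given a modification-disjoint packing $\pkg$ in $G$, we call the members of $\pkg$ \emph{packed}. A pair of distinct vertices is \emph{packed} if some member of $\pkg$ contains both, and \emph{non-packed} otherwise.

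For a partition of $V(G)$, we write $u\sim v$ if $u$ and $v$ lie in the same part. The partition is \emph{tight} if
\begin{itemize}
\item[(T1)] every packed $P_3$ $(x,y,z)$ satisfies $y\sim x$ or $y\sim z$, and
\item[(T2)] any two distinct vertices in the same part form a packed pair.
\end{itemize}
The next lemma rephrases the observation, also used in~\cite{LPS24}, that a budget of $|\pkg|$ allows one edit in each packed $P_3$ and none elsewhere.

\begin{lemma}\label{lem:tight}
Suppose that every edge of $G$ is packed. Then $(G,\pkg,0)$ is a YES-instance if and only if $V(G)$ has a tight partition.
\end{lemma}

\begin{proof}
Cluster-editing sets correspond to partitions of $V(G)$: the set $S$ belonging to a partition consists of the edges between different parts and the non-edges inside parts. Consider a packed $P_3$ $(x,y,z)$. If $y$ shares its part with both ends, then of the three pairs only $xz$ is in $S$. If $y$ shares its part with exactly one end, then only the edge to the other end is in $S$. Otherwise both edges are in $S$. A non-packed pair is a non-edge, so it is in $S$ exactly when it lies inside a part. As no pair belongs to two packed $P_3$s, we get $|S|\ge|\pkg|$, with equality if and only if (T1) and (T2) hold.
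\end{proof}

\section{Intuition}\label{sec:intuition}

By (T1), a packed $P_3$ is a two-way choice: its center has to join one of its ends. To encode satisfiability we want, in addition, a three-way choice and a choice that has two consequences. The gadget in Figure~\ref{fig:selector} provides both.

The pair $\{1,5\}$ is non-packed, so the path through $1,3,4,5$ has to be cut. Each of its three edges belongs to a different packed $P_3$, and cutting the edge sends the center of that $P_3$ to its other end. Hence $1$ joins $a$, or $5$ joins $b$, or $4$ joins $6$. In the last case the triangle on $6,7,8$ falls apart, so that $7$ joins $p$ and $8$ joins $q$. The remaining vertex $2$ lies in two $P_3$s that cover the pairs $\{1,4\}$ and $\{3,5\}$. This makes a single cut of the path sufficient.

Thus the gadget has to take $a$, or $b$, or both $p$ and $q$. By (T2), two gadgets cannot take the same vertex. In the reduction these vertices are occurrences of literals: a variable takes its false occurrences, and each clause has to find an occurrence that is still free.

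\begin{figure}[t]
\centering
\begin{tikzpicture}[>=latex,
  inn/.style={circle,draw,inner sep=0pt,minimum size=6mm},
  ter/.style={rectangle,draw,fill=black!10,inner sep=0pt,minimum size=5.5mm}]
\node[inn] (v1) at (0,0) {$1$};
\node[inn] (v2) at (1,1.3) {$2$};
\node[inn] (v3) at (2,0) {$3$};
\node[inn] (v4) at (3,1.3) {$4$};
\node[inn] (v5) at (4,0) {$5$};
\node[inn] (v6) at (5,1.3) {$6$};
\node[inn] (v7) at (6.5,2.05) {$7$};
\node[inn] (v8) at (6.5,0.55) {$8$};
\node[ter] (va) at (0,-1.3) {$a$};
\node[ter] (vb) at (4,-1.3) {$b$};
\node[ter] (vp) at (8,2.05) {$p$};
\node[ter] (vq) at (8,0.55) {$q$};
\foreach \x/\y in {1/a,2/1,2/4,3/2,3/5,4/6,5/b,6/5,6/7,7/p,7/8,8/6,8/q}
  \draw[->] (v\x) -- (v\y);
\foreach \x/\y in {1/3,4/3,5/4}
  \draw[->,line width=1.5pt] (v\x) -- (v\y);
\end{tikzpicture}
\caption{The selector $\Sel(a,b,p,q)$. Each numbered vertex is the center of one packed $P_3$, and its two arrows point to the ends of that $P_3$; the graph itself is undirected. Squares are terminals. At least one of the three bold edges has to be deleted.}
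\label{fig:selector}
\end{figure}

\section{NP-hardness with three packed paths per vertex}\label{sec:hardness}

We reduce from satisfiability of CNF formulas $\Phi$ in which every clause has two or three literals and every variable has exactly one negative and two positive occurrences. A variable may occur more than once in a clause.

This problem is NP-hard by the following argument of Tovey~\cite{Tovey84}. Start from a formula with three literals in each clause. For each variable $x$, replace its $r$ occurrences by new variables $x_1,\dots,x_r$, and add the clauses $\neg x_i\vee x_{i+1}$ for $i=1,\dots,r$, where $x_{r+1}=x_1$. The new clauses say precisely that $x_1,\dots,x_r$ are equal, so the two formulas are equisatisfiable. Each $x_i$ now occurs three times, and with both signs. If it occurs negatively twice, flip the signs of all three occurrences.

\subsection{Construction}\label{sec:construction}

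\paragraph{Gadgets.}
A gadget is a list of $P_3$s whose vertices are divided into \emph{inner vertices} and \emph{terminals}. Certain sets of terminals are designated as its \emph{options}.
\begin{itemize}
\item The \emph{link} $\Link(a,b)$ has distinct terminals $a,b$, one inner vertex $z$, and the single $P_3$ $(a,z,b)$. Its options are $\{a\}$ and $\{b\}$.
\item The \emph{selector} $\Sel(a,b,p,q)$ has terminals $a,b,p,q$, which are distinct except that $a=b$ is allowed. It has inner vertices $1,\dots,8$ and the $P_3$s
\begin{equation}\label{eq:selector}
(a,1,3),\quad (1,2,4),\quad (2,3,5),\quad (3,4,6),\quad (4,5,b),\quad (5,6,7),\quad (p,7,8),\quad (6,8,q).
\end{equation}
Its options are $\{a\}$, $\{b\}$, and $\{p,q\}$.
\end{itemize}

\paragraph{The instance.}
Create a vertex for each occurrence of a literal in $\Phi$, and identify the occurrence with this vertex. Then add the following gadgets, each with its own new inner vertices.
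\begin{itemize}
\item For a variable with negative occurrence $a$ and positive occurrences $p,q$, add $\Sel(a,a,p,q)$.
\item For a clause with two occurrences $a,b$, add $\Link(a,b)$.
\item For a clause with three occurrences $a,b,p$, add $\Sel(a,b,p,q)$, where $q$ is a new dummy vertex.
\end{itemize}
Let $\pkg$ be the family of all $P_3$s of all gadgets, and let $G$ be the union of these paths. The instance $(G,\pkg,0)$ can be computed in polynomial time.

\begin{lemma}\label{lem:valid}
The family $\pkg$ is a modification-disjoint packing of induced $P_3$s in $G$, and every edge of $G$ is packed. Every vertex lies in at most three packed $P_3$s and has degree at most four.
\end{lemma}

\begin{proof}
Any two triples in~\eqref{eq:selector} have at most one common vertex, also when $a=b$. Two $P_3$s from different gadgets can share only terminals. They cannot share two, because a $P_3$ of a selector contains at most one terminal and different links are vertex-disjoint. So no pair lies in two members of $\pkg$. In particular, the two ends of a member are not joined by an edge of another member, and hence all members are induced. Every edge is packed by the definition of $G$.

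The inner vertices $1,\dots,8$ of a selector lie in $2,2,3,3,3,3,2,2$ packed $P_3$s, respectively. Inner vertices of links and dummy vertices lie in one. An occurrence lies in one $P_3$ of its clause gadget and in at most two of its variable gadget. Finally, each vertex is the center of at most one packed $P_3$, so its degree is at most $2+1+1$.
\end{proof}

\subsection{Correctness}\label{sec:correctness}

By Lemmas~\ref{lem:tight} and~\ref{lem:valid}, Theorem~\ref{thm:main} follows once we show that $\Phi$ is satisfiable if and only if $V(G)$ has a tight partition.

\subsubsection{Completeness}

\begin{lemma}\label{lem:complete}
If $\Phi$ is satisfiable, then $V(G)$ has a tight partition.
\end{lemma}

\begin{proof}
Fix a satisfying assignment. For each variable gadget, choose the option that consists of the false occurrences of the variable. For each clause gadget, pick a true occurrence in the clause and choose the option containing it; this option contains no other occurrence. Two gadgets can share only occurrences, and each occurrence belongs to just one variable gadget and one clause gadget. Hence the chosen options are pairwise disjoint.

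For each gadget, partition its inner vertices together with its chosen option as follows.
\[
\begin{array}{l|c|l}
\text{gadget} & \text{option} & \text{parts}\\ \hline
\Link(a,b) & \{a\} & \{a,z\}\\
 & \{b\} & \{b,z\}\\ \hline
\Sel(a,b,p,q) & \{a\} & \{a,1\},\ \{2,3,4,5\},\ \{6,7,8\}\\
 & \{b\} & \{1,2,3,4\},\ \{5,b\},\ \{6,7,8\}\\
 & \{p,q\} & \{1,2,3\},\ \{4,5,6\},\ \{7,p\},\ \{8,q\}
\end{array}
\]
(If $a=b$, either of the two rows for this option may be used.) Make every remaining terminal a singleton. Since the chosen options are disjoint, this gives a partition of $V(G)$.

Conditions (T1) and (T2) are clear for links. For a selector, comparing each of its three rows with~\eqref{eq:selector} shows that each of the centers $1,\dots,8$ shares its part with an end of its $P_3$, which is (T1). The pairs that lie inside a part in some row are
\[
a1,\,13;\qquad 12,\,14,\,24;\qquad 23,\,25,\,35;\qquad 34,\,46;\qquad 45,\,5b;\qquad 56,\,67;\qquad 7p,\,78;\qquad 68,\,8q.
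\]
The $i$th group is contained in the $i$th triple of~\eqref{eq:selector}, which gives (T2).
\end{proof}

\subsubsection{Soundness}

Fix a tight partition of $V(G)$. We say that a gadget \emph{takes} one of its terminals if that terminal is in the same part as an inner vertex of the gadget. Inner vertices of different gadgets form non-packed pairs, so by (T2) no terminal is taken by two gadgets.

\begin{lemma}\label{lem:takes}
Every gadget takes all terminals of at least one of its options.
\end{lemma}

\begin{proof}
For a link this is (T1). In a selector, the pairs $\{1,5\}$, $\{4,8\}$, and $\{7,q\}$ lie in no triple of~\eqref{eq:selector}. Each contains an inner vertex, so they lie in no $P_3$ of another gadget either. Thus (T2) gives
\[
1\not\sim 5,\qquad 4\not\sim 8,\qquad 7\not\sim q.
\]
Suppose that the selector takes neither $a$ nor $b$. We apply (T1) repeatedly.
\begin{itemize}
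\item The paths $(a,1,3)$ and $(4,5,b)$ give $1\sim 3$ and $4\sim 5$.
\item As $1\not\sim 5$, we have $3\not\sim 4$, so $(3,4,6)$ gives $4\sim 6$.
\item As $4\not\sim 8$, we have $6\not\sim 8$, so $(6,8,q)$ gives $8\sim q$.
\item As $7\not\sim q$, we have $7\not\sim 8$, so $(p,7,8)$ gives $7\sim p$.
\end{itemize}
Hence the selector takes both $p$ and $q$.
\end{proof}

\begin{lemma}\label{lem:sound}
If $V(G)$ has a tight partition, then $\Phi$ is satisfiable.
\end{lemma}

\begin{proof}
Set a variable to true if its gadget takes its negative occurrence, and to false otherwise. In the latter case the gadget takes both positive occurrences, by Lemma~\ref{lem:takes}. So every false occurrence is taken by its variable gadget. By Lemma~\ref{lem:takes} again, each clause gadget takes an occurrence in its clause. No variable gadget takes this occurrence, and therefore it is true.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

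\section{Conclusions}

Deciding whether a modification-disjoint $P_3$ packing matches the optimum of \CE\ is NP-hard with three packed $P_3$s per vertex, whereas it takes polynomial time with two~\cite{LPS24}. The threshold for $\ell=0$ is thus determined. Our reduction does not address the further question of Li et al.\ whether the case of two packed $P_3$s per vertex is fixed-parameter tractable in $\ell$. It also does not cover graphs of maximum degree three, since the selector has vertices of degree four.

\end{document}
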